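# Pathwidth in Digraphs of Bounded Independence Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fradkin and Seymour proved that a class of tournaments has bounded pathwidth if and only if it excludes the subdivisions of some fixed digraph. We extend this theorem to all digraphs of bounded independence number.

We prove that a digraph with independence number at most $\alpha$ and no subdivision of $H$ has directed pathwidth $O(\alpha\log^4(2\alpha)\cdot\|H\|)$, where $\|H\|$ counts the vertices and arcs of $H$. This is optimal up to the polylogarithmic factor. We also show that a digraph of directed treewidth $k$ has directed pathwidth at most $8(k+1)\lceil\log_2(\alpha+1)\rceil$, which is optimal up to the constant. The second bound holds even if $\alpha$ is replaced by the maximum number of disjoint, pairwise non-adjacent directed cycles.

## 1 Introduction

A central theme of structural graph theory is that a graph either has a narrow decomposition or contains a large, highly structured piece. For instance, every undirected graph of large pathwidth contains a large binary tree as a minor [18]. In digraphs, such statements are harder to prove and their algorithmic consequences are weaker. Already the problem of finding two disjoint paths with prescribed ends is NP-complete [8].

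The situation is much better in *semicomplete* digraphs, in which every two vertices are adjacent. Fradkin and Seymour [9] proved that the following conditions on a class of semicomplete digraphs are equivalent:

- the class has bounded directed pathwidth;
- some digraph $H$ has no subdivision in any member of the class;
- for some $k$, no member has $k$ vertices that are pairwise $k$-connected.

The equivalence fails in general digraphs, as bidirected binary trees show.

The usual way to relax semicompleteness is to bound the independence number $\alpha$ of the underlying undirected graph. Semicomplete digraphs are those with $\alpha=1$. In this paper, we ask whether the theorem of Fradkin and Seymour holds for every fixed $\alpha$. To our knowledge, this was open already for $\alpha=2$.

**Related work.** Several results on tournaments are known in larger classes. Fradkin and Seymour [10] solved the arc-disjoint paths problem in polynomial time for a fixed number of paths and fixed $\alpha$. Chudnovsky, Scott and Seymour solved the vertex-disjoint version in semicomplete digraphs [5] and in digraphs partitioned into boundedly many semicomplete parts [6]. A recent preprint [20] shows that strong connectivity $O(\alpha^5\log^2(\alpha+1)\,k)$ makes a digraph $k$-linked. High connectivity is, however, a much stronger assumption than large pathwidth.

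For semicomplete digraphs, Fomin and Pilipczuk [7] improved the pathwidth bound of [9] to one that is linear in the size of $H$. Kitsunai, Kobayashi and Tamaki [14] pointed out that the results on subdivisions, unlike those on disjoint paths, were confined to semicomplete digraphs. They extended them to *$h$-semicomplete* digraphs, in which every vertex has at most $h$ non-neighbors, so that $\alpha\le h+1$. Raymond [16] used this to prove Erdős–Pósa theorems and asked for extensions to wider classes.

The proof in [14] finds a semicomplete subdigraph of large pathwidth. This is impossible for $\alpha=2$. Take a directed 4-cycle, replace each vertex by a transitive tournament on $t$ vertices, and replace each arc by all $t^2$ arcs in the same direction. The result has independence number 2 and pathwidth at least $t$, but all its semicomplete subdigraphs are acyclic.

In general digraphs, large directed treewidth [12] forces a cylindrical grid as a butterfly minor [13]. That theorem says nothing about digraphs of small treewidth and large pathwidth, and it does not yield subdivisions of arbitrary digraphs.

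**Our results.** In Section 3, we compare directed pathwidth with directed treewidth. We show that they differ by a factor of $O(\log(2\alpha))$ (Theorem 3.4) and that this is tight (Corollary 3.7). The upper bound depends only on the number of pairwise non-adjacent cycles. Hence it also applies to semicomplete multipartite digraphs and split digraphs, whose independence number is unbounded.

In Section 4, we turn to the structures forced by large width. We first find pairwise highly connected vertices (Theorem 4.1) and then subdivisions (Theorem 4.5). Together, these results extend the theorem of Fradkin and Seymour to every $\alpha$ (Corollary 4.7). Table 1 gives an overview.

| assumption on the digraph | upper bound on pathwidth | lower bound |
|---|---|---|
| directed treewidth at most $k$ | $O(k\log\alpha)$, Thm. 3.4 | $\Omega(k\log\alpha)$, Cor. 3.7 |
| no $k$ pairwise $k$-connected vertices | $O(k\alpha\log\alpha)$, Thm. 4.1 | $\Omega(k\alpha)$, Rem. 4.6 |
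| no subdivision of a given $H$ of size $k$ | $O(k\alpha\log^4\alpha)$, Thm. 4.5 | $\Omega(k\alpha)$, Rem. 4.6 |

*Table 1. Worst-case directed pathwidth of digraphs with independence number at most $\alpha$, for large $k$ and $\alpha$.*

## 2 Preliminaries

**Graph theory.** Digraphs are finite and have no loops or parallel arcs. Pairs of opposite arcs are allowed. Walks, paths and cycles in digraphs are directed. For a digraph $D$ with vertex set $V(D)$ and arc set $A(D)$, we let $\|D\|=|V(D)|+|A(D)|$. A *subdivision* of $H$ arises by replacing its arcs by internally disjoint paths.

A nonempty set $S\subseteq V(D)$ is *strong* if $D[S]$ is strongly connected. Two vertex sets are *anticomplete* if they are disjoint and no arc joins them in either direction. We write $\alpha(D)$ for the maximum number of pairwise non-adjacent vertices, and $\iota(D)$ for the maximum number of pairwise anticomplete cycles. Clearly $\iota(D)\le\alpha(D)$.

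A *$k$-jungle* is a set of $k$ vertices such that there are $k$ internally disjoint $u$-$v$ paths for all distinct $u,v$ in the set. We use the Gallai–Milgram theorem [11]: the vertices of every digraph $D$ can be partitioned into at most $\alpha(D)$ paths.

**Directed pathwidth.** For $S\subseteq V(D)$, let $\partial S$ be the set of vertices outside $S$ that have an out-neighbor in $S$, and let
$$\operatorname{ext}(S)=V(D)\setminus(S\cup\partial S).$$
No arc goes from $\operatorname{ext}(S)$ to $S$. Hence every strong set lies in $S$, lies in $\operatorname{ext}(S)$, or meets $\partial S$.

The *width* of an ordering of $V(D)$ is the maximum of $|\partial S|$ over its prefixes $S$. The *directed pathwidth* $\operatorname{dpw}(D)$ is the minimum width of an ordering. This agrees with the definition by path decompositions [19]. By ordering the strong components topologically, we see that $\operatorname{dpw}(D)$ is the maximum pathwidth of a strong component. The empty digraph has pathwidth 0.

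The next lemma is a form of the monotonicity of graph searching, due to Bienstock and Seymour [4] and, for digraphs, Barát [1].

**Lemma 2.1 (⋆).** *Let $\emptyset=S_0,S_1,\dots,S_p=V(D)$ be vertex sets, not necessarily nested, with $|S_i\setminus S_{i-1}|\le1$ and $|\partial S_i|\le w$ for all $i\geq 1$. Then $\operatorname{dpw}(D)\le w$.*

**Directed treewidth.** For a family $\mathcal F$ of nonempty vertex sets, $\tau(\mathcal F)$ is the minimum size of a set that meets every member. Let $\beta(D)$ be the maximum of $\tau(\mathcal B)$ over all families $\mathcal B$ of pairwise intersecting strong sets of $D$. This variant of the bramble number does not increase when we pass to an induced subdigraph.

We work with $\beta$ in place of the directed treewidth $\operatorname{dtw}$, whose definition can be found in [12]. It is well known that $\operatorname{dtw}(D)\le\operatorname{dpw}(D)$. If every arc of $D$ has an opposite arc, the two parameters equal the treewidth $\operatorname{tw}$ and the pathwidth $\operatorname{pw}$ of the underlying graph.

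**Lemma 2.2 (⋆).** *Every digraph $D$ satisfies $\beta(D)\le\operatorname{dtw}(D)+1$.*

A set $W\subseteq V(D)$ is *well-linked* if for all $Y,Z\subseteq W$ with $|Y|=|Z|$ there are $|Y|$ disjoint $Y$-$Z$ paths with no internal vertex in $W$. Paths with one vertex are allowed. Subsets of well-linked sets are well-linked. The following lemma is essentially due to Reed [17].

**Lemma 2.3 (⋆).** *Every digraph $D$ has a well-linked set of size $\beta(D)$.*

**Probability.** We write $\operatorname{Ent}$ for entropy and $\operatorname{KL}$ for relative entropy, both with natural logarithms. The total variation distance is $\operatorname{TV}(\mu,\nu)=\max_S|\mu(S)-\nu(S)|$. Pinsker's inequality states that $\operatorname{TV}(\mu,\nu)\le\sqrt{\operatorname{KL}(\mu\,\|\,\nu)/2}$. For a stochastic matrix $K$, we denote by $K(x)$ the distribution in row $x$.

The three lemmas marked ⋆ are standard. We prove them in the appendix in the form that we use.

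## 3 Pathwidth versus treewidth

In this section we bound the pathwidth in terms of $\beta$ and $\iota$. Fradkin and Seymour [9] use the fact that two small separations of a semicomplete digraph are almost nested. This is false when $\alpha\ge2$. We show that it remains true with respect to any family of strong sets in which no two members are anticomplete. All members of such a family can then be destroyed at a cost of $O(\beta)$ in width, and a suitable choice of the family halves $\iota$.

### 3.1 Families with no anticomplete pair

Fix a digraph $D$ and let $\beta=\beta(D)$. A *cut* is a set $L\subseteq V(D)$ with $|\partial L|\le\beta$. For a family $\mathcal F$, let $\mathcal F[S]$ consist of the members contained in $S$. If $S$ and $S'$ are disjoint, then
$$\tau(\mathcal F[S])+\tau(\mathcal F[S'])\le\tau(\mathcal F[S\cup S']).\tag{1}$$

**Lemma 3.1.** *Let $\mathcal F$ be a family of strong sets with $\tau(\mathcal F)>6\beta$. Then there is a cut $M$ with $\tau(\mathcal F[M])>\beta$ and $\tau(\mathcal F[\operatorname{ext}(M)])>\beta$.*

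*Proof.* Let $t=\tau(\mathcal F)$. By (1), the strong sets $S$ with $\tau(\mathcal F[S])>t/2$ pairwise intersect. Hence some set $X$ of size at most $\beta$ meets all of them.

Let $C_1,\dots,C_r$ be the strong components of $D-X$, ordered so that no arc goes from a later component to an earlier one. Let $t_i=\tau(\mathcal F[C_i])$. By the choice of $X$, we have $t_i\le t/2$. Every member of $\mathcal F$ meets $X$ or lies in some $C_i$, so $\sum_i t_i\ge t-\beta$.

Let $j$ be the least index with $t_1+\dots+t_j>\beta$. This sum is at most $\beta+t/2$, and therefore
$$t_{j+1}+\dots+t_r\ge t/2-2\beta>\beta.$$
Let $M=C_1\cup\dots\cup C_j$. Then $\partial M\subseteq X$, and $C_{j+1},\dots,C_r$ lie in $\operatorname{ext}(M)$. The statement follows from (1). ∎

Now fix a family $\mathcal H$ of strong sets, no two of which are anticomplete. For two cuts $L$ and $L'$, not necessarily nested, let
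$$\operatorname{gap}(L,L')=\tau\big(\mathcal H[\operatorname{ext}(L)\cap L']\big).$$

**Lemma 3.2.** *If $\operatorname{gap}(L,L')>6\beta$, then there is a cut $M$ such that both $\operatorname{gap}(L,M)$ and $\operatorname{gap}(M,L')$ are smaller than $\operatorname{gap}(L,L')$.*

*Proof.* Let $M$ be the cut given by Lemma 3.1 for $\mathcal F=\mathcal H[\operatorname{ext}(L)\cap L']$. Let $\mathcal F_1=\mathcal F[M]$ and $\mathcal F_2=\mathcal F[\operatorname{ext}(M)]$. Both $\tau(\mathcal F_1)$ and $\tau(\mathcal F_2)$ exceed $\beta$, and their sum is at most $\tau(\mathcal F)$ by (1). Thus
$$\beta+\tau(\mathcal F_i)<\operatorname{gap}(L,L')\qquad\text{for } i=1,2.\tag{2}$$
Both families are nonempty, so we can fix $F_1\in\mathcal F_1$ and $F_2\in\mathcal F_2$.

Let $F\in\mathcal H[\operatorname{ext}(L)\cap M]$. Since $F_2\subseteq\operatorname{ext}(M)$, the sets $F$ and $F_2$ are disjoint and no arc goes from $F_2$ to $F$. They are not anticomplete, so some arc goes from $F$ to $F_2\subseteq L'$. Hence $F\not\subseteq\operatorname{ext}(L')$. As $F$ is strong, it meets $\partial L'$ or lies in $L'$, and in the latter case $F\in\mathcal F_1$. This gives $\operatorname{gap}(L,M)\le\beta+\tau(\mathcal F_1)$.

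Next, let $F\in\mathcal H[\operatorname{ext}(M)\cap L']$. Since $F_1\subseteq M$, the sets $F$ and $F_1$ are disjoint and no arc goes from $F$ to $F_1$. So some arc goes from $F_1\subseteq\operatorname{ext}(L)$ to $F$, and hence $F\not\subseteq L$. Therefore $F$ meets $\partial L$ or lies in $\operatorname{ext}(L)$, and in the latter case $F\in\mathcal F_2$. This gives $\operatorname{gap}(M,L')\le\beta+\tau(\mathcal F_2)$.

Both claims now follow from (2). ∎

We do not uncross $M$ with $L$ and $L'$, since that could enlarge its boundary at every step. Lemma 2.1 makes the sets nested once, at the end.

**Lemma 3.3.** *Suppose that $\operatorname{dpw}(D[Z])\le w$ for every set $Z$ that contains no member of $\mathcal H$. Then $\operatorname{dpw}(D)\le8\beta+w$.*

*Proof.* By Lemma 3.2 and induction on the gap, any two cuts are joined by a finite sequence of cuts in which consecutive cuts have gap at most $6\beta$. Take such a sequence from $\emptyset$ to $V(D)$. We refine it to a sequence as in Lemma 2.1.

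Let $L$ and $L'$ be consecutive cuts. Choose a set $Y$ of size at most $6\beta$ that meets every member of $\mathcal H[\operatorname{ext}(L)\cap L']$, and let
$$Z=(\operatorname{ext}(L)\cap L')\setminus Y.$$
The set $Z$ contains no member of $\mathcal H$, so $D[Z]$ has an ordering of width at most $w$. Starting from $L$, add the vertices of $Z$ one by one in this order. Then add the remaining vertices of $L'\setminus L$ one by one. Finally, pass from $L\cup L'$ to $L'$, which adds no vertex.

Every intermediate set has the form $S=L\cup P$ with $P\subseteq L'\setminus L$. Consider a vertex $u\in\partial S$ outside $\partial L\cup\partial L'\cup Y$. Then $u\in\operatorname{ext}(L)$, so $u$ has an out-neighbor in $P\subseteq L'$. As $u\notin\partial L'$, we get $u\in L'$, and so $u\in Z\setminus P$. In particular, $P$ is a prefix of the ordering of $Z$, and $u$ lies in the boundary of $P$ in $D[Z]$.

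There are at most $w$ such vertices $u$. Hence $|\partial S|\le\beta+\beta+6\beta+w$, and Lemma 2.1 applies. ∎

### 3.2 The logarithmic bound

**Theorem 3.4.** *Every digraph $D$ satisfies*
$$\operatorname{dpw}(D)\le8\beta(D)\lceil\log_2(\iota(D)+1)\rceil\le8(\operatorname{dtw}(D)+1)\lceil\log_2(\alpha(D)+1)\rceil.$$

*Proof.* The second inequality follows from Lemma 2.2. For the first, we show by induction on $q$ that $\iota(D)<2^q$ implies $\operatorname{dpw}(D)\le8q\beta(D)$. If $q=0$, then $D$ is acyclic and its pathwidth is 0.

Let $q\ge1$, and let $\mathcal H$ be the family of strong sets $S$ with $\iota(D[S])\ge2^{q-1}$. No two members are anticomplete, as otherwise $\iota(D)\ge2^q$.

Suppose that $Z$ contains no member of $\mathcal H$. Then every strong component $C$ of $D[Z]$ has $\iota(D[C])<2^{q-1}$. By induction, $\operatorname{dpw}(D[C])\le8(q-1)\beta(D)$, and so the same bound holds for $D[Z]$. Lemma 3.3 completes the proof. ∎

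Taking one arc from each of several pairwise anticomplete cycles gives an induced matching of the underlying graph. Complete multipartite graphs and split graphs have no induced matching of size two, so we obtain the following.

**Corollary 3.5.** *If the underlying graph of $D$ is complete multipartite or split, then $\operatorname{dpw}(D)\le8(\operatorname{dtw}(D)+1)$.*

DAG-width lies between $\Omega(\operatorname{dtw})$ and $\operatorname{dpw}+1$ [3]. Hence it, too, is within a factor of $O(\log(2\alpha))$ of $\operatorname{dtw}+1$.

We now show that the logarithm cannot be avoided. We use the same construction again in Section 4.

**Construction 3.6.** For an undirected graph $F$ and $k\ge1$, the digraph $D(F,k)$ has vertex set $V(F)\times\{1,\dots,k\}$. Distinct vertices $(a,i)$ and $(b,j)$ are joined in both directions if $a=b$ or $ab\in E(F)$, and are non-adjacent otherwise.

This digraph has the same independence number as $F$. Moreover,
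$$\operatorname{dpw}(D(F,k))+1\ge k(\operatorname{pw}(F)+1).\tag{3}$$
To see this, take a path decomposition of the underlying graph. Replace each bag by the set of vertices of $F$ all of whose $k$ copies it contains. Every clique lies in a bag, so the result is a path decomposition of $F$.

**Corollary 3.7.** *For all $k,h\ge1$ there is a digraph $D$ with $\operatorname{dtw}(D)=2k-1$, $\alpha(D)<2^{h+1}$ and $\operatorname{dpw}(D)\ge kh/2$.*

*Proof.* Let $F$ be the complete binary tree of height $h$. It has $2^{h+1}-1$ vertices and pathwidth $\lceil h/2\rceil$. The underlying graph of $D(F,k)$ is chordal with clique number $2k$, so its treewidth is $2k-1$. Apply (3). ∎

## 4 Jungles and subdivisions

By Theorem 3.4 and Lemma 2.3, a digraph of small independence number and large pathwidth has a large well-linked set $W$. In this section we combine the paths outside $W$ with the many arcs inside $W$. Throughout, $\alpha$ is a positive integer.

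### 4.1 Jungles

As a warm-up, we find a jungle. Here each pair of vertices can be treated separately.

**Theorem 4.1.** *If $\alpha(D)\le\alpha$ and $D$ has no $k$-jungle, then $\operatorname{dpw}(D)<56\,\alpha k\lceil\log_2(\alpha+1)\rceil$.*

*Proof.* By Theorem 3.4, it suffices to show that $\beta(D)<7\alpha k$. Otherwise, let $W$ be a well-linked set of size $7\alpha k$.

The vertices of out-degree at most $k$ in $D[W]$ induce an underlying graph of average degree at most $2k$. By Turán's theorem, there are at most $\alpha(2k+1)$ of them. The same holds for in-degrees. Hence at least $7\alpha k-2\alpha(2k+1)\ge k$ vertices have both degrees greater than $k$ in $D[W]$.

Let $u$ and $v$ be two such vertices. In $W\setminus\{u,v\}$, choose a set $Y$ of $k$ out-neighbors of $u$ and a set $Z$ of $k$ in-neighbors of $v$. There are $k$ disjoint $Y$-$Z$ paths with no internal vertex in $W$. They extend to $k$ internally disjoint $u$-$v$ paths. Thus $D$ has a $k$-jungle, a contradiction. ∎

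### 4.2 Vertices with a common reach

For a subdivision, all paths must be found at once, and we cannot control how a linkage from $Y$ to $Z$ pairs up the two sets. We therefore look for branch vertices that each reach most of $Y$ and are each reached from most of $Z$. Then any pairing will do.

Let $\ell$ be the least positive integer with
$$\ell-100\ge5000\ln(800\alpha\ell).\tag{4}$$
Note that $\ell=O(\log(2\alpha))$. We make no attempt to optimize the constants.

Let $G$ be a digraph, $u\in V(G)$ and $X\subseteq V(G)$. We let $R^+(u,X)$ be the set of last vertices of the walks in $G$ that start at $u$, have length between 1 and $\ell$, and avoid $X$ after their first vertex. We define $R^-(u,X)$ in the same way in the reverse of $G$.

We begin by finding an almost regular subdigraph.

**Lemma 4.2.** *Let $G$ have $N$ vertices and $\alpha(G)\le\alpha$, and let $d\ge1$ be an integer. Then $G$ has a spanning subdigraph with at least $dN-\alpha d^2$ arcs in which all in-degrees and out-degrees are at most $d$.*

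*Proof.* We choose $d$ arc-disjoint partitions of $V(G)$ into paths. Suppose that $t$ of them have been chosen. Their arcs form an underlying graph of maximum degree at most $2t$, which is $(2t+1)$-colorable. After we delete these arcs from $G$, every independent set is therefore a union of $2t+1$ independent sets of $G$.

By the Gallai–Milgram theorem, the remaining digraph has a partition into at most $(2t+1)\alpha$ paths. These paths have at least $N-(2t+1)\alpha$ arcs. Summing over $t=0,\dots,d-1$ gives the bound. ∎

On this subdigraph we run a random walk. Walks from adjacent vertices will have similar distributions, both forwards and backwards in time. The comparison by entropy increments that we use is a known technique for random walks; see Benjamini, Duminil-Copin, Kozma and Yadin [2].

**Lemma 4.3.** *Let $d\ge1$ be an integer, and let $G$ have $N=400\alpha\ell d$ vertices and $\alpha(G)\le\alpha$. Then there are a set $U$ of at least $d/4$ vertices and probability distributions $\mu^+,\mu^-$ on $V(G)$ such that*

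1. *every vertex has probability at most $2/d$ under both distributions, and*
2. *$\mu^+(R^+(u,X))\ge4/5$ and $\mu^-(R^-(u,X))\ge4/5$ whenever $u\in U$ and $|X|\le d/(20\ell)$.*

*Proof.* **The walk.** Let $\delta=\alpha d/N=1/(400\ell)$. Let $B$ be the adjacency matrix of the subdigraph from Lemma 4.2, and let $P_0=(1-\delta)B/d$. Write $1-r_u$ for the sum of row $u$ of $P_0$, and $1-c_v$ for the sum of column $v$. Then $r_u,c_v\in[\delta,1]$.

The entries of $P_0$ sum to at least $(1-\delta)^2N$. Hence $\Delta=\sum_u r_u=\sum_v c_v$ satisfies
$$d\le\delta N\le\Delta\le2\delta N.$$
Define
$$P(u,v)=P_0(u,v)+r_uc_v/\Delta.$$
The matrix $P$ is doubly stochastic and its entries are at most $2/d$. The same holds for all positive powers of $P$ and of its transpose $P^{\mathsf T}$.

Let $e^+(u)$ be the probability that one of the first $\ell$ steps of the $P$-walk from $u$ is not an arc of $G$. Define $e^-(u)$ likewise, for $P^{\mathsf T}$ and the reverse of $G$. The uniform distribution is stationary for both walks. From a uniform start, each step fails to be an arc with probability at most $\Delta/N\le2\delta$. Thus
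$$\frac1N\sum_u\big(e^+(u)+e^-(u)\big)\le4\delta\ell=\frac1{100}.\tag{5}$$

**Comparing neighbors.** Let $x$ be a uniformly random vertex, and let $x'$ be drawn from $P(x)$. Then $x'$ is also uniform. For $j\ge0$, let
$$K_j=\frac1{100}\sum_{t=1}^{100}P^{j+t}\qquad\text{and}\qquad h_j=\mathbb E\operatorname{Ent}(K_j(x)).$$
All entries of $K_j$ are at most $2/d$, so $\ln(d/2)\le h_j\le\ln N$. We have $2N/d=800\alpha\ell$. By (4), there is therefore an index $0\le j<\ell-100$ with $h_{j+1}-h_j\le1/5000$.

Since $K_{j+1}=PK_j$, the distribution $K_{j+1}(x)$ is the average of $K_j(x')$ given $x$. It follows that
$$h_{j+1}-h_j=\mathbb E\operatorname{KL}\big(K_j(x')\,\|\,K_{j+1}(x)\big).$$
By the inequalities of Pinsker and Jensen, $\mathbb E\operatorname{TV}(K_j(x'),K_{j+1}(x))\le1/100$. Also $\operatorname{TV}(K_{j+1}(x),K_j(x))\le1/100$, because the two averages share 99 of their 100 terms. So $K^+=K_j$ satisfies
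$$\mathbb E\operatorname{TV}(K^+(x),K^+(x'))\le\frac{2}{100}.\tag{6}$$

The pair $(x',x)$ is distributed as one step of the $P^{\mathsf T}$-walk from a uniform start. The same argument thus gives a matrix $K^-$ that satisfies (6) for the same pair $x,x'$. The matrices $K^+$ and $K^-$ are averages of powers of $P$ and of $P^{\mathsf T}$, respectively, with exponents between 1 and $\ell$.

**Choosing $U$.** For vertices $a$ and $u$, let
$$\varepsilon(a,u)=\operatorname{TV}(K^+(a),K^+(u))+\operatorname{TV}(K^-(a),K^-(u))+e^+(u)+e^-(u).$$
By (5) and (6), $\mathbb E\,\varepsilon(x,x')\le1/20$. Fix a vertex $a$ with $\sum_uP(a,u)\,\varepsilon(a,u)\le1/20$, and let
$$U=\{u:\varepsilon(a,u)\le1/10\},\qquad\mu^+=K^+(a),\qquad\mu^-=K^-(a).$$
Property 1 holds because all entries of $K^+$ and $K^-$ are at most $2/d$. By Markov's inequality, $U$ has probability at least $1/2$ under $P(a)$. Hence $|U|\ge d/4$.

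For property 2, let $u\in U$ and $|X|\le d/(20\ell)$. The $P$-walk from $u$ visits $X$ at one of the times $1,\dots,\ell$ with probability at most $2\ell|X|/d\le1/10$. If it does not, and its first $\ell$ steps are arcs, then it lies in $R^+(u,X)$ at all these times. Therefore
$$\mu^+(R^+(u,X))\ge1-\frac1{10}-e^+(u)-\operatorname{TV}(K^+(a),K^+(u))\ge\frac45.$$
The bound for $\mu^-$ is symmetric. ∎

To use well-linkedness, we need two sets of equal size in place of two distributions. We obtain them by sampling.

**Lemma 4.4.** *Let $s\ge1$ be an integer, and let $G$ have $N=80000\,\alpha\ell^2s$ vertices and $\alpha(G)\le\alpha$. Then there are sets $U,Y,Z\subseteq V(G)$ with $|U|=s$ and $|Y|=|Z|>0$ such that*
$$|Y\cap R^+(u,X)|\ge\tfrac23|Y|\qquad\text{and}\qquad|Z\cap R^-(u,X)|\ge\tfrac23|Z|$$
*whenever $u\in U$ and $|X|\le s$.*

*Proof.* Let $M=\ell s$, and apply Lemma 4.3 with $d=200M$. Both $d/4$ and $d/(20\ell)$ are at least $s$. Shrink $U$ to exactly $s$ vertices.

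Draw $10M$ independent samples from $\mu^+$. The expected number of pairs of equal samples is at most $\binom{10M}{2}\cdot2/d\le M/2$. By Markov's inequality, with probability at least $1/2$ there are at most $M$ such pairs, and hence at least $9M$ distinct values.

Fix $u\in U$ and a set $X$ with $|X|\le s$. The expected number of samples outside $R^+(u,X)$ is at most $2M$. By Hoeffding's inequality, this number exceeds $3M$ with probability at most $e^{-M/5}$. By (4), the number of pairs $(u,X)$ is at most
$$s\left(\frac{eN}{s}\right)^s\le\left(\frac{6N}{s}\right)^s\le(800\alpha\ell)^{2s}\le e^{M/2500}.$$
Since $M>100$, we have $e^{M/2500-M/5}<1/2$.

Thus some outcome has at least $9M$ distinct values and at most $3M$ samples outside each set $R^+(u,X)$. Let $Y$ consist of $9M$ of these values. The set $Z$ is obtained from $\mu^-$ in the same way. ∎

### 4.3 Subdivisions

**Theorem 4.5.** *Let $D$ be a digraph with $\alpha(D)\le\alpha$ that contains no subdivision of $H$. Then $\beta(D)<160000\,\alpha\ell^3\|H\|$, and consequently*
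$$\operatorname{dpw}(D)=O\big(\alpha\log^4(2\alpha)\cdot\|H\|\big).$$

*Proof.* The second claim follows from the first by Theorem 3.4. Suppose that the first claim fails, and let $s=2\ell\|H\|$. By Lemma 2.3, $D$ has a well-linked set $W$ of size $80000\,\alpha\ell^2s$. Let $U,Y,Z$ be the sets given by Lemma 4.4 for $G=D[W]$. Fix a family $\mathcal L$ of $|Y|$ disjoint $Y$-$Z$ paths in $D$ with no internal vertex in $W$.

Identify $V(H)$ with a subset of $U$. We route the arcs of $H$ one at a time and maintain a set $X\subseteq W$ of used vertices. Initially $X=V(H)$. Each arc will add at most $2\ell$ vertices to $X$, so $|X|\le s$ throughout.

Consider an arc $uv$ of $H$. At least two thirds of the paths of $\mathcal L$ start in $R^+(u,X)$, and at least two thirds end in $R^-(v,X)$. So some path $Q\in\mathcal L$, say from $y$ to $z$, does both. Concatenate

- a $u$-$y$ walk in $G$ witnessing $y\in R^+(u,X)$,
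- the path $Q$, and
- a $z$-$v$ walk in $G$ witnessing $z\in R^-(v,X)$.

The result is a $u$-$v$ walk. At most $2\ell$ of its internal vertices lie in $W$. They include $y$, and none of them is in $X$. Add them all to $X$. The other internal vertices lie on $Q$. The path $Q$ was not used for an earlier arc, since $y$ would then have been in $X$.

In the end, the walks for different arcs are internally disjoint, and their internal vertices avoid $V(H)$. Shortening each walk to a path yields a subdivision of $H$, a contradiction. ∎

**Remark 4.6.** Theorems 4.1 and 4.5 are optimal up to the logarithmic factors. Let $F$ be a cubic expander on $n$ vertices, so that $\operatorname{pw}(F)=\Omega(n)$. The digraph $D(F,k)$ from Construction 3.6 has independence number at most $n$, and its pathwidth is $\Omega(nk)$ by (3). All its out-degrees equal $4k-1$. Hence it has no $4k$-jungle and no subdivision of the out-star with $4k$ leaves.

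We can now state the extension of the theorem of Fradkin and Seymour.

**Corollary 4.7.** *For a class $\mathcal C$ of digraphs of bounded independence number, the following are equivalent:*

- *(a) $\mathcal C$ has bounded directed pathwidth;*
- *(b) $\mathcal C$ has bounded directed treewidth;*
- *(c) for some $k$, no member of $\mathcal C$ has a $k$-jungle;*
- *(d) for some digraph $H$, no member of $\mathcal C$ contains a subdivision of $H$.*

*Proof.* Conditions (a) and (b) are equivalent by Theorem 3.4 and $\operatorname{dtw}\le\operatorname{dpw}$. Theorem 4.5 shows that (d) implies (a). A subdivision of the complete digraph on $k+1$ vertices has a $k$-jungle, so (c) implies (d).

To see that (a) implies (c), we show that a $k$-jungle $J$ forces pathwidth at least $k-1$. In any ordering, let $S$ be the shortest prefix that meets $J$, say in $v$. If $J\setminus\{v\}\subseteq\partial S$, we are done. Otherwise some $u\in J$ lies in $\operatorname{ext}(S)$. Every $u$-$v$ path then has an internal vertex in $\partial S$, so $|\partial S|\ge k$. ∎

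As in [9, 14], the structural result yields an algorithm.

**Corollary 4.8.** *For fixed $\alpha$ and $H$, one can decide in polynomial time whether a digraph with independence number at most $\alpha$ contains a subdivision of $H$.*

*Proof.* Let $w$ be the pathwidth bound of Theorem 4.5. For fixed $w$, Nagamochi's algorithm [15] finds in polynomial time a path decomposition of width at most $w$, or reports that there is none. In the second case the answer is yes. In the first case we run the dynamic program of Fradkin and Seymour [9]. For fixed $w$ and $H$, it tests for a subdivision of $H$ in polynomial time on any digraph given with such a decomposition. ∎

## 5 Conclusion and open problems

We showed that the pathwidth theorem for tournaments holds in all digraphs of bounded independence number, with a nearly optimal bound. We also determined, up to a constant factor, the largest possible ratio between directed pathwidth and directed treewidth in terms of $\alpha$.

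A gap of $\log^4(2\alpha)$ remains for subdivisions. One logarithm comes from Theorem 3.4 and three come from the random walks and the sampling. The first is needed in Theorem 3.4 itself, but the tight examples there have small treewidth, so the losses may not multiply. Does excluding the subdivisions of $H$ bound the pathwidth by $O(\alpha\|H\|)$?

Our proof of Theorem 3.4 uses minimum hitting sets and does not give an efficient algorithm. Given a directed tree decomposition of width $k$, can an ordering of width $O((k+1)\log(2\alpha))$ be found in time polynomial in the size of the input?

## A Omitted material from Section 2

*Proof of Lemma 2.1.* The function $S\mapsto|S\cup\partial S|$ counts a union of closed in-neighborhoods, so it is submodular. Hence $S\mapsto|\partial S|$ is submodular as well.

Among all sequences of the same length that satisfy the hypothesis, choose one that minimizes $\sum_i|\partial S_i|$ and, subject to that, $\sum_i|S_i|$. Suppose that $S_{i-1}\not\subseteq S_i$ for some $i$. Then $2\le i\le p-1$.

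If $|\partial(S_{i-1}\cup S_i)|<|\partial S_i|$, replace $S_i$ by $S_{i-1}\cup S_i$. Otherwise, submodularity gives $|\partial(S_{i-1}\cap S_i)|\le|\partial S_{i-1}|$, and we replace $S_{i-1}$ by its proper subset $S_{i-1}\cap S_i$. In both cases, each step still adds at most one vertex, which contradicts our choice.

So the sets are nested. They are the prefixes of an ordering of width at most $w$. ∎

*Proof of Lemma 2.2.* A *haven of order $b$* assigns to every set $X$ of fewer than $b$ vertices a strong component $C(X)$ of $D-X$, so that $X\subseteq X'$ implies $C(X')\subseteq C(X)$. Johnson, Robertson, Seymour and Thomas [12] proved that a haven of order $b$ forces $\operatorname{dtw}(D)\ge b-1$.

Let $\mathcal B$ be a family of pairwise intersecting strong sets with $\tau(\mathcal B)=\beta(D)$. If $|X|<\beta(D)$, then some member of $\mathcal B$ avoids $X$. All such members lie in a single strong component $C(X)$ of $D-X$. This defines a haven of order $\beta(D)$. ∎

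*Proof of Lemma 2.3.* Let $\mathcal B$ be as in the previous proof, and let $W$ be a minimum set meeting all its members. Let $Y,Z\subseteq W$ have equal size. The vertices of $Y\cap Z$ serve as one-vertex paths, so we may assume that $Y$ and $Z$ are disjoint.

Let $T=W\setminus(Y\cup Z)$. It suffices to find $|Y|$ disjoint $Y$-$Z$ paths in $D-T$, because every vertex of $Y\cup Z$ is then an end of one of them. If there are no such paths, Menger's theorem gives a set $X$ with $|X|<|Y|$ that meets all $Y$-$Z$ paths of $D-T$.

The set $X\cup T\cup Z$ is smaller than $W$, so it misses some $B\in\mathcal B$. Since $B$ meets $W$, it meets $Y$. Likewise, some $B'\in\mathcal B$ avoids $X\cup T\cup Y$ and meets $Z$. As $B$ and $B'$ intersect, $B\cup B'$ is strong. It therefore contains a $Y$-$Z$ path that avoids $X\cup T$, a contradiction. ∎
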